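\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newtheorem*{ttt}{Theorem}
\newtheorem*{ccc}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\begin{center}
{\bf\Large Orders of maximal abelian subgroups\\ determine a finite simple group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a finite group $G$, let $M(G)$ be the set of orders of its maximal abelian subgroups. We prove that if $L$ is a finite simple group and $G$ is a finite group with $M(G)=M(L)$, then $G\simeq L$. The same is true when $L$ is a symmetric group of degree at least~$5$.
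\end{abstract}

Given a finite group $G$, denote by $M(G)$ the set of orders of maximal abelian subgroups of $G$, and by $D(G)$ the set of orders of all its abelian subgroups. Thus $D(G)$ consists of the divisors of the members of $M(G)$. For a prime $r$, let $a_r(G)$ be the greatest power of $r$ in $D(G)$. We say that $G$ is {\em determined by} $M(G)$ if every finite group $H$ with $M(H)=M(G)$ is isomorphic to~$G$.

The set $\pi(G)$ of prime divisors of $|G|$ is the vertex set of the {\em prime graph} $GK(G)$, where distinct primes $r,s$ are {\em adjacent} if $rs\in D(G)$. So $M(G)$ determines $GK(G)$. A {\em coclique} is a set of pairwise non-adjacent vertices, and $t(G)$ is the greatest size of a coclique.

The question of which simple groups are determined by the orders of their maximal abelian subgroups goes back to work of Wang (see \cite{Chen}), and so far it has been treated one series at a time. The answer is known to be positive for the sporadic groups \cite{HCG}, for $L_2(q)$ \cite{LC}, for $Alt_n$ with $n\le10$ or with $n$ and $n-2$ both prime \cite{Chen}, and for the Suzuki groups and $B_n(q)$ with $n$ a power of $2$ (see the account in \cite{Kh}). Momen and Khosravi \cite{MK1,MK2} identified $L_3(q)$, $q$ not a Mersenne prime, and $U_3(q)$, $q$ not a Fermat prime, up to an extension by outer automorphisms. All these groups but $Alt_{10}$ have disconnected prime graphs. We answer the question for all simple groups.

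\begin{ttt}
Let $L$ be a finite simple group or a symmetric group of degree at least $5$. If $G$ is a finite group and $M(G)=M(L)$, then $G\simeq L$.
\end{ttt}

The maximal cliques of the commuting graph on the set $G$ are the maximal abelian subgroups of $G$. Solomon and Woldar \cite{SW} completed the proof that a nonabelian simple group is determined by its commuting graph. Our theorem shows that much less is needed.

\begin{ccc}
A finite simple group is determined among all finite groups by the set of sizes of the maximal cliques of its commuting graph.
\end{ccc}

Alternating and symmetric groups are treated in Section~\ref{alt}. For a group of Lie type we show that $G$ is almost simple (Section~\ref{rad}), identify its socle (Section~\ref{soc}), and exclude outer automorphisms (Section~\ref{out}). The main tool is a coclique formed by the characteristic and two primitive prime divisors. It forces a normal abelian subgroup of $G$ to be larger than any abelian subgroup of~$L$.

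We use the classification of finite simple groups, the adjacency criterion of Vasil'ev and Vdovin \cite{VV1,VV2}, and a structure theorem of Vasil'ev \cite{V,VG}. The passage from $A$ to $C_A(W)\times W$ in Lemma~\ref{cop} is a familiar replacement argument of local group theory. The comparison of cyclotomic factors in Section~\ref{soc} follows the method of Artin, as developed in \cite{KLST}. Facts on individual small groups are taken from \cite{Atlas}, and lists of simple groups with given prime divisors from \cite[Table~1]{Zav}.

\section{Sporadic and alternating groups}\label{alt}

We write $e(s,q)$ for the multiplicative order of $q$ modulo $s$, and $m_r$ for the $r$-part of $m$. The first lemma collects standard consequences of Maschke's theorem.

\begin{lem}\label{cop}
Let $V\ne1$ be an elementary abelian $r$-subgroup of $G$ normalized by an abelian $r'$-subgroup $A$.

{\em(a)} If $C_A(V)=1$, then $|A|<|V|$.

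{\em(b)} If $W$ is an irreducible $A$-submodule of $V$ and $m=|A:C_A(W)|$, then $|W|=r^{e(m,r)}$ and $|C_A(W)\times W|=|A||W|/m$ lies in $D(G)$.

{\em(c)} If $A$ is an $s$-group, then $\dim V\equiv\dim C_V(A)\pmod{e(s,r)}$, and $|A||C_V(A)|\in D(G)$.

{\em(d)} If no prime divisor of $|A|$ is adjacent to $r$, then $|A|$ divides $|V|-1$.
\end{lem}

We quote two known cases of the theorem.

\begin{prop}[\cite{HCG,LC}]\label{known}
If $L$ is a sporadic group or a simple group $L_2(q)$, and $M(G)=M(L)$, then $G\simeq L$.
\end{prop}

\begin{prop}\label{altsym}
Let $n\ge5$, and let $X_n$ be $Alt_n$ or $Sym_n$. If $M(G)=M(X_n)$, then $G\simeq X_n$.
\end{prop}

\begin{proof}
Let $w(m)$ be the sum of the prime factors of $m$, counted with multiplicities. The order of an abelian permutation group divides the product of its orbit lengths, so $w(m)\le n$ for all $m\in D(G)$. Conversely, every odd $m$ with $w(m)\le n$ lies in $D(G)$. We use induction on~$n$.

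\textbf{Step 1.} {\em The solvable radical of $G$ is trivial.}
Let $V\neq1$ be a normal elementary abelian $r$-subgroup. By Lemma~\ref{cop}(b), it suffices to find $k\in D(G)$ prime to $r$ such that
\begin{equation}\label{gain}
r\cdot e(m,r)-w(m)>n-w(k)\quad\text{for every divisor $m$ of }k.
\end{equation}
If $r\ge5$, take $k=3^{[n/3]}$. The right side is at most $2$. For $m=3^j>1$ and $e=e(m,r)$ we have $5^{re/5}\ge r^e>2\cdot3^j$, whence $re>3j+2$. The case $m=1$ is clear.

If $r=3$, take $k=5^a7^b$ with $n-2\le w(k)\le n$. Since $3$ is a primitive root modulo all powers of $5$ and $7$, the left side of \eqref{gain} is at least $3$.

If $r=2$ and $n\ne7,8,9$, take $k=5^a11^b13^c$ with $n-1\le w(k)\le n$. Since $2$ is a primitive root modulo all powers of $5$, $11$ and $13$, the left side is at least $2$. If $r=2$ and $n=9$, take $k=27$. If $r=2$ and $n\in\{7,8\}$, then $|V|\le16$ and $7$ divides $|V|-1$. So $|V|=8$, an element of order $5$ centralizes $V$, and $40\in D(G)$, although $w(40)=11$.

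\textbf{Step 2.} {\em $G$ is almost simple.}
Let $s\ge5$ be a prime with $n/2<s\le n$. A Sylow $s$-subgroup $\langle x\rangle$ of $G$ has order $s$, so $C_G(x)=\langle x\rangle\times H_s$. Comparing the members of $M(G)$ divisible by $s$, we get $M(H_s)=M(X_{n-s})$. Hence $H_s$ is solvable if $n-s\le4$, and $H_s\simeq X_{n-s}$ otherwise.

Suppose that $s$ does not divide the order of the socle. Then $x$ either permutes $s$ simple factors or induces a field automorphism of order $s$ on one of them. In both cases $v^s\in D(G)$ for some prime $v$, while $w(v^s)>n$. So $s$ divides the order of exactly one simple factor $S$. This factor is normal in $G$, and it is the same for all $s$, since these primes form a coclique.

If $C=C_G(S)\ne1$, then $C$ is a nonsolvable normal subgroup of every $H_s$. Therefore $n-s\ge5$ and $[C,C]\simeq Alt_{n-s}$ for every $s$. The inequality forces $n\ge28$. Then there are at least two primes $s$, a contradiction.

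\textbf{Step 3.} {\em The socle $S$ is alternating.}
Suppose not. If $n\ge20$, there is a prime $s$ with $n/2<s\le n-9$. Then $C_S(x)$ has a composition factor $Alt_{n-s}$. This is impossible if $S$ is of Lie type, because the nonabelian composition factors of centralizers of semisimple elements are of Lie type (and if $x$ is unipotent, then $S=L_2(s)$). So $n\le19$ or $S$ is sporadic. As $\pi(G)$ consists of all primes not exceeding $n$, \cite{Zav} leaves the following groups.

For $n\le6$ we have $S=U_4(2)$, and $27\in D(S)$ is too large.

For $7\le n\le10$, the groups $L_2(49)$, $C_2(7)$, $U_4(3)$, $C_3(2)$, $D_4(2)$ contain abelian subgroups of order $49$, $81$ or $64$, which are too large. If $S=U_3(5)$ or $J_2$, then $25\in D(G)$, so $n=10$ and $27\in D(G)$, which is false. If $S=L_3(4)$, then $16\in D(G)$, so $15\in D(G)$ and $G\ge PGL_3(4)$. Then $21\in D(G)$, so $n=10$ and $25\in D(G)$, which is false.

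For $n\in\{11,12\}$, the groups $M_{22}$, $HS$, $McL$ are excluded by $21\in D(G)$, and $U_6(2)$ by $2^9\in D(S)$.

For $13\le n\le16$, we have $3^9\in D(L_6(3))$ and $2^{10}\in D(Fi_{22})$. If $S=Suz$, then $3^5\in D(G)$, so $n\ge15$ and $33\in D(G)$, which is false.

For $n\in\{17,18\}$ there are no groups. For $n=19$ we have $S={}^2E_6(2)$ and $2^{11}\in D(S)$.

\textbf{Step 4.} Let $S=Alt_m$. The greatest value of $w$ on the odd members of $D(G)$ equals both $m$ and $n$, so $m=n$. If $n\ne6$, take an odd $k$ with $w(k)=n-2$. An abelian subgroup of order $2k$ in $Sym_n$ is the direct product of its transitive constituents, which have prime orders, so it contains a transposition. Thus $2k\in D(Sym_n)\setminus D(Alt_n)$. If $n=6$, the presence of $6$, $8$ and $10$ in $D(G)$ separates $Alt_6$ and $Sym_6$ from each other and from the other groups with this socle.
\end{proof}

\section{Preliminary results for groups of Lie type}\label{prel}

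Let $L$ be a simple group of Lie type over a field of order $q=p^f$. We write $L_n^+=L_n$, $L_n^-=U_n$, $D_n^+=D_n$, $D_n^-={}^2D_n$, and similarly $E_6^\eps$. We regard $L_3(2)$, $U_4(2)$, $G_2(2)'$, ${}^2G_2(3)'$, $Alt_6$ as $L_2(7)$, $C_2(3)$, $U_3(3)$, $L_2(8)$, $L_2(9)$ respectively. The Tits group is included, while $Alt_5$ and $Alt_8$ are not. The notation $B_n(q)$ implies that $n\ge3$ and $q$ is odd, and $D_n^\eps(q)$ implies that $n\ge4$.

Let $\widehat L=\bG^F$ be the group of inner-diagonal automorphisms of $L$. Here $\bG$ is a simple adjoint algebraic group of rank $l$ and $F$ is a Steinberg endomorphism. Put $d=|\widehat L:L|$. Every maximal torus of $\widehat L$ covers $\widehat L/L$. We take the description of automorphisms and their centralizers from \cite[Sections 2.5, 4.5, 4.7, 4.9]{GLS}. Call $i$ an {\em index} of $L$ if the cyclotomic polynomial $\Phi_i$ divides the order polynomial of $L$, and let $h$ be the greatest index.

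Let $R_i(q)$ be the set of odd primes $r$ with $e(r,q)=i$. For $i\ge3$, Zsigmondy's theorem gives a prime $s_i\in R_i(q)$ with $e(s_i,p)=if$, unless $(q,i)=(2,6)$ or $(4,3)$. For $q=4$ we put $s_3=7$. Put $\nu_+(m)=m$, and let $\nu_-(m)$ be $2m$, $m/2$ or $m$ according as $m_2=1$, $m_2=2$ or $m_2\ge4$. In Table~1 we fix indices $i,j,k$ and give the number $N$ with $|L|_p=q^N$ (for the Tits group $|L|_2=2^{11}$).

\begin{center}
{\bf Table 1}\smallskip

{\small\begin{tabular}{|l|c|c|c|c|}\hline
$L$&$N$&$i$&$j$&$k$\\\hline
$L_n^\eps$, $n\ge4$&$n(n-1)/2$&$\nu_\eps(n)$&$\nu_\eps(n-1)$&$\nu_\eps(n-1)$\\
$B_n$, $C_n$, $n\ge3$&$n^2$&$2n$&$2n-2$&$n$, if $n$ is odd\\
${}^2D_n$&$n(n-1)$&$2n$&$2n-2$&$2n-2$\\
$D_n$, $n$ odd&$n(n-1)$&$2n-2$&$n$&$n$\\
$D_n$, $n$ even&$n(n-1)$&$2n-2$&$n$&$n-1$\\
$E_7$&63&18&14&9\\\hline
$L_3^\eps$&3&$\nu_\eps(3)$&&\\
$C_2$; ${}^2B_2$&4; 2&4&&\\
$G_2$; ${}^2G_2$&6; 3&6&&\\
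${}^3D_4$, ${}^2F_4$&12&12&&\\
$F_4$&24&12&8&\\
$E_6^\eps$&36&12&$\nu_\eps(9)$&\\
$E_8$&120&30&24&\\\hline
\end{tabular}}
\end{center}

The table calls for the missing prime $s_6$ exactly when $L$ lies in
$$\mathcal Z=\{L_6(2),\ L_7(2),\ C_3(2),\ C_4(2),\ D_4(2),\ {}^2D_4(2),\ D_6(2)\}.$$
The next lemma is read from the orders of maximal tori and the adjacency criterion \cite{VV1,VV2}. Part (d) also uses the lists of groups with disconnected prime graph \cite{W,K}.

\begin{lem}\label{facts}
Let $L\ne L_2(q)$, and assume in {\em(a)--(c)} that $L\notin\mathcal Z$.

{\em(a)} For $m\in\{i,k\}$, a Sylow $s_m$-subgroup of $L$ is cyclic, and the centralizer in $\widehat L$ of an element of order $s_m$ is a maximal torus. Its intersection $T_m$ with $L$ gives the only member $|T_m|$ of $M(L)$ divisible by $s_m$. The numbers $|T_i|$ and $|T_k|$ are coprime, and $\{p,s_i,s_k\}$ is a coclique.

{\em(b)} The primes $s_i$ and $s_j$ are non-adjacent.

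{\em(c)} For types $B_n$ and $C_n$, the centralizer of an element of order $s_j$ has $p$-part $q$. For the other types, a Sylow $s_j$-subgroup is abelian and its centralizer is a torus.

{\em(d)} Some prime is non-adjacent to $2$, and $p$ lies in the same connected component as $2$. If $GK(L)$ is connected, then $L$ is in the upper part of Table~1 and $L\notin\mathcal Z$. If, moreover, $k$ is not defined, then $t(L)\ge5$ and $s_i$ is non-adjacent to $2$.
\end{lem}

\begin{lem}[\cite{V,VG}]\label{vas}
Suppose that $t(G)\ge3$ and some prime is non-adjacent to $2$ in $GK(G)$. Let $K$ be the solvable radical of $G$. Then $S\le\overline G=G/K\le\Aut S$ for a nonabelian simple group $S$. In every coclique of size at least $3$, at most one prime divides $|K||\overline G/S|$. If $t(G)\ge5$, then no prime non-adjacent to $2$ divides $|K||\overline G/S|$.
\end{lem}

\begin{lem}\label{max}
Let $L$ be other than the Tits group, and let $m\in M(L)$.

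{\em(a)} If $p$ divides $m$, then $q$ divides $m$.

{\em(b)} If $r\ne p$ is a prime, then $r\,a_p(L)\notin D(L)$.

{\em(c)} Suppose that $L$ is not a Suzuki or Ree group, $r\in R_i(q)$, $i\ge3$, $ir>h$, and $r>5$ if $L=E_8(q)$. If $r$ divides $m$, then every prime from $R_i(q)$ divides $m$.
\end{lem}

\begin{proof}
(a) Write a maximal abelian subgroup as $U\times R$, where $U\ne1$ is a $p$-group and $R$ is a $p'$-group. Then $U$ contains the centre of a Sylow $p$-subgroup $P$ of $C_L(R)$. The group $C_\bG(R)^\circ$ is reductive and has $p'$-index in $C_\bG(R)$. So $P$ is a nontrivial Sylow $p$-subgroup of a finite reductive group, and $|Z(P)|\ge q$.

(b) Let an element $y$ of order $r$ centralize an abelian subgroup $U$ of order $a_p(L)$. By the Borel--Tits theorem, $y$ lies in a parabolic subgroup whose unipotent radical $Q$ contains $U$. As $C_Q(U)=U$, Thompson's $P\times Q$ lemma shows that $y$ centralizes $Q$. But $C_L(Q)\le Q$.

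(c) Primes from $R_i(q)$ do not divide $d$, so we may work in the simply connected group. The prime $r$ is good. Hence the centralizer $\mathbf C$ of an element $y$ of order $r$ is an $F$-stable Levi subgroup \cite[Proposition~13.16]{CE}, and $y\in Z(\mathbf C)^\circ$ since $r\nmid d$. The order polynomial of this torus has a factor $\Phi_{ir^a}$, and $ir>h$ gives $a=0$. So every prime from $R_i(q)$ divides $|Z(C_L(y))|$. This centre lies in every maximal abelian subgroup containing $y$.
\end{proof}

We now bound abelian $r$-subgroups for $r\ne p$. Related estimates for subgroups of $L$ appear in \cite{Vd}. Let $L$ be other than a Suzuki or Ree group. Let $\Aut^*L$ be the group generated by inner-diagonal, field and ordinary graph automorphisms. It equals $\Aut L$ except for $C_2(2^f)$, $F_4(2^f)$, $G_2(3^f)$, where it has index $2$. The elements induced by automorphisms of the algebraic group $\bG$ form a normal subgroup of $\Aut^*L$ with cyclic quotient of order $f$.

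\begin{lem}\label{bound}
Let $A\le\Aut^*L$ be an abelian $r$-group, $r\ne p$. Let $t$ be the order of its image in the above cyclic quotient, $q_0=q^{1/t}$, and $c=r^{2/(r-1)}$. Then, for some $l_0\le l$,
$$|A|\le t\,(q_0+1)^{l_0}c^{\,l-l_0}\le t\,(q_0+1)^l\le(q+1)^l.$$
If $t=1$ and $l_0=l$, then $A$ lies in a maximal torus of $\widehat L$.
\end{lem}

\begin{proof}
Since $r\ne p$, we have $c\le q_0+1$ and $(q_0,t)\ne(2,2)$. This gives the last two inequalities. If $t>1$, a suitable element of $A$ is induced by a Steinberg endomorphism with parameter $q_0$. It commutes with the algebraic automorphisms in $A$, which form a subgroup of index $t$. So it suffices to bound an abelian $r$-group $A$ of automorphisms of $\bG$ commuting with $F$.

Such a group normalizes an $F$-stable maximal torus $\bT$. Indeed, argue by induction on the dimension of a connected reductive group $\mathbf H$. If $A$ centralizes $[\mathbf H,\mathbf H]$, any $F$-stable maximal torus will do. Otherwise take $a\in A$ that does not, and an $A$- and $F$-stable maximal torus of $C_{\mathbf H}(a)^\circ$. Its centralizer in $\mathbf H$ is a maximal torus \cite[Th\'eor\`eme~1.8]{DM}.

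The kernel $A_0$ of the action of $A$ on the character lattice $X$ of $\bT$ lies in $C_\bT(A)^F$. Put $l_0=\dim C_\bT(A)$. On the nontrivial irreducible constituents of $X\otimes\mathbb Q$ the group $A$ induces cyclic groups of orders $r^{b_1},\dots,r^{b_u}$, where $\sum(r-1)r^{b_\alpha-1}=l-l_0$. Hence $|A/A_0|\le r^{(l-l_0)/(r-1)}$.

A lattice in one of these constituents is a fractional ideal of a cyclotomic ring, and its group of coinvariants has order $r$. Taking coinvariants is right exact, so the torsion subgroup of $X_A$ has order at most $r^u\le r^{(l-l_0)/(r-1)}$. This bounds the number of components of $C_\bT(A)$. Finally, a torus of dimension $l_0$ has at most $(q+1)^{l_0}$ rational points.
\end{proof}

Let $b(L)$ be the maximum of $a_r(\Aut L)$ over all primes $r\ne p$, and put
\begin{multline*}
\mathcal E=\{L_3(3),\ U_3(3),\ L_4(3),\ U_4(3),\ U_5(2),\ U_5(3),\\ D_4(2),\ {}^2D_5(2),\ {}^3D_4(2),\ {}^2B_2(8),\ {}^2F_4(2)'\}.
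\end{multline*}

\begin{lem}\label{comp}
Let $L\notin\mathcal E$.

{\em(a)} If $L=L_2(q)$, then $a_p(L)=q$ and $b(L)\le q+1$.

{\em(b)} If $L=L_3^\eps(q)$, then $a_p(L)\ge q^2$. An abelian $r$-subgroup of $\Aut L$ with $r\neq p$ and of order greater than $q^2$ has order $q^2+q+1$ if $\eps=+$, and $(q+1)^2$ if $\eps=-$.

{\em(c)} In all other cases $\sqrt{b(L)}+1<\sqrt{a_p(L)}$.
\end{lem}

\begin{proof}
Unipotent radicals of parabolic subgroups contain abelian subgroups of the following orders (cf.\ \cite[Table~3.3.1]{GLS}):
\begin{center}{\small
\begin{tabular}{|c|c|c|c|c|c|}\hline
$L_n$&$U_{2m}$&$U_{2m+1}$&$C_n$&$B_n$&$D_n^\eps$\\
$q^{[n^2/4]}$&$q^{m^2}$&$q^{m^2+1}$&$q^{n(n+1)/2}$&$q^{2n-1}$&$q^{2n-2}$\\\hline
\end{tabular}\smallskip

\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}\hline
$D_5$&$G_2$&$G_2$, $p=3$&${}^3D_4$&$F_4$&$E_6^\eps$&$E_7$&$E_8$&${}^2B_2$&${}^2G_2$&${}^2F_4$\\
$q^{10}$&$q^3$&$q^4$&$q^5$&$q^8$&$q^{11}$&$q^{17}$&$q^{29}$&$2q$&$q^2$&$q^5$\\\hline
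\end{tabular}}
\end{center}
Part (a) follows from Lemma~\ref{bound}. In (b) we have $q\ge4$, and that lemma gives $|A|\le q^2$ if $t>1$ or $l_0<2$. Otherwise $|A|$ divides one of $(q-\eps)^2$, $q^2-1$, $q^2+\eps q+1$, and (b) follows.

For (c), compare the above orders with $b(L)\le(q+1)^l$, doubling the bound for $G_2(3^f)$. This gives the claim except for the Suzuki and Ree groups, $L_5(2)$, ${}^2D_4(2)$ and ${}^3D_4(3)$. In the last three groups the Sylow subgroups give $b(L)\le31$, $27$ and $169$ respectively, which suffices. The orders of Sylow subgroups also give $b(L)\le f(q+\sqrt{3q}+1)$ for ${}^2G_2(q)$, and $b(L)\le3f(q+\sqrt{2q}+1)^2$ for ${}^2F_4(q)$.

Finally, an abelian subgroup of odd order in $\Aut({}^2B_2(q))$ with outer part of order $t$ has order at most $t(q_0+\sqrt{2q_0}+1)$, where $q_0^t=q$. Hence $b(L)\le q+\sqrt{2q}+1$ for $q\ge32$, and (c) holds.
\end{proof}

\section{The solvable radical}\label{rad}

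In Sections \ref{rad}--\ref{out}, $L$ is a group of Lie type other than $L_2(q)$, and $M(G)=M(L)$. In this section $i,j,k,N$ are taken from Table~1.

\begin{lem}\label{plocal}
Let $H\le G$ and $O_p(H)\ne1$. Then $H\ne G$. If $GK(L)$ is connected, then $|G:H|$ is divisible by $s_i$ or $s_j$.
\end{lem}

\begin{proof}
Suppose not, and let $Z=\Omega_1(Z(O_p(H)))$ have order $p^c$. A Sylow $p$-subgroup of $L$ is nonabelian, so $0<c<fN$. By Lemma~\ref{cop}(c),
\begin{equation}\label{div}
s\nmid|G:H|\ \text{ and }\ p\,a_s(L)\notin D(L)\quad\text{imply}\quad e(s,p)\mid c.
\end{equation}

Assume that $L\notin\mathcal Z$ and $L\ne L_3(4)$. Unless $L$ is $B_n(q)$ or $C_n(q)$ with $n\ge3$, Lemma~\ref{facts} and \eqref{div} show that $c$ is divisible by $f\operatorname{lcm}(i,j)$, or by $fi$ if $j$ is absent. This remains true when $s_3=7$ is used, as the other prime supplies the factor $f=2$. In every such row of Table~1 this number is at least $fN$, a contradiction.

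For $B_n(q)$ and $C_n(q)$ with $n\ge3$ we get $c=2nfu$ with $0<u<n/2$. If $y\in H$ has order $s_j$, then $\dim C_Z(y)\equiv2fu\pmod{(2n-2)f}$. As $0<2u<2n-2$, we have $|C_Z(y)|\ge q^2$, contrary to Lemma~\ref{facts}(c).

In the remaining cases $H=G$. For $L_3(4)$, the primes $5$ and $7$ give $12\mid c$. For $L_6(2)$, $L_7(2)$, $D_4^\eps(2)$ and $D_6(2)$, a Sylow $7$-subgroup has centralizer of odd order, so we may use $7$ in place of $s_6$. Then $c$ is divisible by $15$, $21$, $12$ and $30$ respectively, that is, by $N$. For $C_3(2)$ we get $c\in\{3,6\}$, so an element of order $5$ centralizes a four-subgroup of $Z$. For $C_4(2)$ we get $c=8$, so an element of order $7$ does the same. But $20\notin D(C_3(2))$ and $28\notin D(C_4(2))$.
\end{proof}

\begin{prop}\label{almost}
The group $G$ is almost simple.
\end{prop}

\begin{proof}
Suppose that $V\ne1$ is a normal elementary abelian $r$-subgroup of $G$, and put $C=C_G(V)$. By Lemma~\ref{plocal}, $r\ne p$. We claim that $p$ does not divide $|C|$.

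\textbf{Case 1.} Let $GK(L)$ be disconnected. All primes dividing $|C|$ lie in the component of $r$. An element whose prime order lies in another component acts on $C$ without fixed points, so $C$ is nilpotent by Thompson's theorem. Since $O_p(G)=1$, the claim follows.

\textbf{Case 2.} Let $GK(L)$ be connected. Then Lemma~\ref{vas} applies, and we use its notation.

Suppose that $p$ divides $|K|$. Then $s_i$ does not. This follows from the coclique $\{p,s_i,s_k\}$ if $k$ is defined, and from Lemma~\ref{facts}(d) otherwise. An element of order $s_i$ normalizes a Hall $\{p,s_j\}$-subgroup of $K$ and acts on it without fixed points. So this subgroup is nilpotent. If $P$ is its Sylow $p$-subgroup, then $|G:N_G(P)|=|K:N_K(P)|$ is prime to $s_i$ and $s_j$, contrary to Lemma~\ref{plocal}. Thus $p\nmid|K|$, and the claim holds if $C\le K$.

Otherwise $S\le CK/K$, and $r$ is equal or adjacent to every prime in $\pi(S)$. If $p\nmid|\overline G/S|$, then $C$ contains a Sylow $p$-subgroup of $G$, contrary to Lemma~\ref{max}(b). If $p$ divides $|\overline G/S|$ and $k$ is defined, then $s_i,s_k\in\pi(S)$. So $r$ divides both $|T_i|$ and $|T_k|$, a contradiction.

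There remain $B_n(q)$ and $C_n(q)$ with $n$ even. Here $s_{2n}\in\pi(S)$, so $r$ divides $(q^n+1)/(2,q-1)$ and $4\mid e(r,q)$. By \cite[Proposition~2.4]{VV2}, the set $\{r,s_{2n-2},s_{n-1}\}$ is a coclique. Since $r$ divides $|K|$, we get $s_{n-1}\in\pi(S)$, a contradiction. The claim is proved.

\smallskip
Now an abelian subgroup of order $a_p(L)$ acts faithfully on $V$, and Lemma~\ref{cop}(a) gives
$$a_p(L)<|V|\le a_r(L).$$
By Lemma~\ref{comp}, either $L=L_3^\eps(q)$ with $q\ge4$, or $L\in\mathcal E$. We apply Lemma~\ref{cop}(d).

If $L=L_3(q)$, then $|V|=q^2+q+1$. So $r$ is non-adjacent to $p$, and $q^2$ divides $q^2+q$, which is false. If $L=U_3(q)$, then $|V|=(q+1)^2$, and $(q^2-q+1)/d$ divides $q(q+2)$. Hence it divides $7$, so $q=5$. But $36$ is not a prime power.

For $L\in\mathcal E$, Lemma~\ref{bound}, the group orders, and the abelian subgroups listed in the proof of Lemma~\ref{comp} leave the possibilities below. In each of them $z\in D(L)$, no prime divisor of $z$ is adjacent to $r$, and $z$ does not divide $|V|-1$.
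\begin{center}{\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$L$&$L_3(3)$&$L_3(3)$&$U_3(3)$&$U_5(2)$&$U_5(3)$&$D_4(2)$&${}^3D_4(2)$\\\hline
$|V|$&13&16&16&81&256&81&49, 81\\
$z$&9&13&7&11&61&7&13\\\hline
\end{tabular}}
\end{center}

Thus the socle of $G$ is a product of nonabelian simple groups. Let $x\in G$ have prime order non-adjacent to $2$. If $|x|$ does not divide the order of the socle, then $x$ centralizes a diagonal subgroup, a simple factor, or a subfield subgroup of a factor. All of these have even order. So $|x|$ divides the order of a simple factor, and there can be no second factor.
\end{proof}

\section{The socle}\label{soc}

Let $S$ be the socle of $G$. Then
\begin{equation}\label{incl}
D(S)\subseteq D(L)\subseteq D(\Aut S),\qquad a_r(S)=a_r(L)\ \text{ if }r\nmid|\Out S|.
\end{equation}

\begin{prop}\label{socle}
Either $S\simeq L$ or $\{S,L\}=\{B_n(q),C_n(q)\}$.
\end{prop}

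\begin{proof}
\textbf{Case 1.} Let $S$ be alternating or sporadic. By Proposition~\ref{altsym}, $G$ is neither alternating nor symmetric. The other groups with socle $Alt_6=L_2(9)$ are covered by the later cases. If $S$ is sporadic, then $\pi(S)=\pi(L)$, and \cite{Zav} leaves the following pairs.
\begin{center}{\small
\begin{tabular}{|l|l|c|}\hline
$S$&$L$&$a_r(S)\ne a_r(L)$ for\\\hline
$M_{11}$, $M_{12}$&$U_5(2)$&$r=3$\\
$M_{22}$, $HS$, $McL$&$U_6(2)$&$r=3$ or $5$\\
$Suz$, $Fi_{22}$&$L_6(3)$&$r=11$\\
$J_1$, $HN$&$L_3(11)$&$r=11$\\
$He$&$L_4(4)$, $C_4(2)$, ${}^2D_4(2)$&$r=7$\\
$J_2$&$L_3(4)$, $U_4(3)$, $C_3(2)$, $C_2(7)$, $D_4(2)$&$r=3$, $5$ or $7$\\
$J_2$&$U_3(5)$&\\\hline
\end{tabular}}
\end{center}
The last column contradicts \eqref{incl}, and $15\in D(J_2)\setminus D(U_3(5))$. From now on $S$ is of Lie type over a field of order $u$ and characteristic $v$.

\textbf{Case 2.} Let $S$ or $L$ lie in $\mathcal E$. If $L={}^2B_2(8)$, then $S$ is a Suzuki group and $S\simeq L$. If $S={}^2B_2(8)$ and $L\not\simeq S$, then $\pi(L)=\{2,3,5,7,13\}$. By \cite{Zav}, $9$ divides $|L|$, but it does not divide $|\Aut S|$.

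In the other cases \cite{Zav} gives $\pi(S)=\pi(L)$. The groups $L_3(3)$, $U_5(3)$, ${}^2D_5(2)$ are determined by their prime divisors. The remaining pairs $\{X,Y\}=\{S,L\}$ of nonisomorphic groups are listed below with a number from $D(X)\setminus D(\Aut Y)$. Such a number contradicts \eqref{incl} for both choices of $S$.
\begin{center}{\small
\begin{tabular}{|l|l|c|}\hline
$X$&$Y$&number\\\hline
$U_3(3)$&$L_2(7)$, $L_2(8)$&16\\
$U_5(2)$&$L_2(11)$&81\\
${}^3D_4(2)$&$L_2(13)$, $L_2(27)$, $G_2(3)$&49\\
$L_4(3)$&$L_2(25)$, $U_3(4)$, $C_2(5)$, ${}^2F_4(2)'$&81\\
${}^2F_4(2)'$&$L_2(25)$, $U_3(4)$&9\\
$C_2(5)$&${}^2F_4(2)'$&125\\
$U_4(3)$, $D_4(2)$&$L_2(49)$, $L_3(4)$, $U_3(5)$, $C_2(7)$, $C_3(2)$&81\\
$D_4(2)$&$U_4(3)$&25\\\hline
\end{tabular}}
\end{center}
From now on $S,L\notin\mathcal E$.

\textbf{Case 3.} Let $v\ne p$. Then $a_v(S)\le b(L)$ and $a_p(L)\le b(S)$, so
$$\bigl(\sqrt{a_v(S)}-\sqrt{b(S)}\,\bigr)+\bigl(\sqrt{a_p(L)}-\sqrt{b(L)}\,\bigr)\le0.$$
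By Lemma~\ref{comp}, each summand is at least $-1$, and it exceeds $1$ in case (c) of that lemma. Hence $L=L_3^\eps(q)$ with $q\ge4$, and $S$ is $L_2(u)$ or $L_3^\eta(u)$.

Let $S=L_2(u)$. Then $q^2-1\le u\le(q+1)^2$. If $u=u_0^t$ with $t>1$, then $t(u_0+1)<\max\{16,(\sqrt u-1)^2\}\le q^2$. By Lemma~\ref{bound}, an abelian subgroup of order $q^2$ in $G$ therefore lies in $PGL_2(u)$. So $q^2$ divides $u\pm1$, and $u=q^2\pm1$. But $q^2-1$ is not a prime power, and $u=q^2+1$ contradicts Lemma~\ref{comp}(b).

Let $S=L_3^\eta(u)$ with $u\ge4$. Then $|u-q|=1$. Put $w=\min\{u,q\}$. By Lemma~\ref{comp}(b), the group over the field of order $w$ is $U_3(w)$. The component of $GK(G)$ not containing $2$ is also a component of $GK(S)$, and its primes do not divide $|G/S|$ \cite{W}. Comparing the corresponding cyclic Hall subgroups, we obtain
$$\frac{w^2-w+1}{d_1}=\frac{(w+1)^2\pm(w+1)+1}{d_2},\qquad d_1,d_2\in\{1,3\}.$$
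This forces $d_1=1$, $d_2=3$ and $w\in\{1,3\}$, a contradiction.

\textbf{Case 4.} Let $v=p$. For a group $X$ of Lie type in characteristic $p$, write $d\,|X|_{p'}=\prod_e\Phi_e(p)^{m_e(X)}$. Let $\omega(X)=hf$ be the greatest $e$ with $m_e(X)>0$. Here $d,h,f$ refer to $X$.

Assume first that $p$ is odd or $\max\{\omega(S),\omega(L)\}>12$. Prime divisors of $|\Out S|$ do not exceed $\max\{3,\omega(S)\}$, while a prime $r$ with $e(r,p)=e$ exceeds $e$. So Zsigmondy's theorem and \eqref{incl} give $\omega(S)=\omega(L)=\omega$.

Let $e\ge3$ be an integer with $(p,e)\ne(2,6)$, such that $e>\omega/2$ or $e\in\{\omega/2,\omega/3,\omega/4\}$. Take a prime $r$ with $e(r,p)=e$. Then $r\ge5$ and $er>\omega$. For $X\in\{S,L\}$, the prime $r$ does not divide $d$, since otherwise $\omega\ge er$. Nor does it divide $f$, since $f$ divides $\omega$, $f\le\omega/2$, and $r\equiv1\pmod e$. So $r\nmid|\Out X|$. A Sylow $r$-subgroup of $X$ is abelian \cite[Theorem~25.14]{MT} and has order $\Phi_e(p)_r^{m_e(X)}$. Thus $m_e(S)=m_e(L)$.

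Let $J(X)$ be the multiset of the numbers $e/\omega$ with $\omega/2<e<\omega$, taken with multiplicities $m_e(X)$. Put
$$I_n=\{a/n\mid n/2<a<n\},\qquad I_n'=\{a/n\in I_n\mid a\text{ is odd}\}.$$
The order formulas give Table~2, where $\uplus$ adds one more copy of an element.

\begin{center}
{\bf Table 2}\smallskip

{\small\begin{tabular}{|l|c|c|c|}\hline
$X$&$h$&$J(X)$&$m_{\omega/2}$, if $\omega$ is even\\\hline
$L_n$&$n$&$I_n$&1 if $n=2$ or $n$ is odd, else 2\\
$B_n$, $C_n$&$2n$&$I_n$&1 if $n$ is odd, else 2\\
${}^2D_n$&$2n$&$I_n$&0 if $n$ is odd, else 1\\
$D_{n+1}$&$2n$&$I_n\uplus\{\frac{n+1}{2n}\}$&\\
$U_n$, $n$ odd&$2n$&$I_n'$&0\\
$U_{n+1}$, $n$ odd&$2n$&$I_n'\uplus\{\frac{n+1}{2n}\}$&0\\
$G_2$; ${}^3D_4$&6; 12&$\varnothing$&1; 2\\
${}^2B_2$; ${}^2G_2$; ${}^2F_4$&4; 6; 12&$\varnothing$&0; 0; 1\\
$F_4$&12&$\{2/3\}$&2\\
$E_6$; ${}^2E_6$&12; 18&$\{3/4,2/3\}$; $\{2/3,5/9\}$&\\
$E_7$&18&$\{7/9,2/3,5/9\}$&\\
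$E_8$&30&$\{4/5,2/3,3/5\}$&\\\hline
\end{tabular}}
\end{center}

Among the groups with $J(X)=\varnothing$, the number $m_{\omega/3}$ separates $C_2$ from ${}^3D_4$ (values $1$ and $0$), and $U_3$ from ${}^2B_2$ and ${}^2G_2$ (values $2$ and $1$). The number $m_{\omega/4}$ separates ${}^2F_4$ from $L_2$ and $G_2$ (values $0$ and $1$). In these comparisons $e\ge3$ and $(p,e)\neq(2,6)$. So, if the proposition fails, then for some power $x$ of $p$ the pair $\{S,L\}$ is one of
\begin{equation}\label{pairs}
\{L_n(x^2),C_n(x)\},\qquad\{L_n(x^2),B_n(x)\},\qquad\{L_2(x^3),G_2(x)\}.
\end{equation}

Now assume that $p=2$ and $\omega(S),\omega(L)\le12$. The same argument gives $m_e(S)=m_e(L)$ for all $e\ge3$, $e\ne6$. The only exception is $e=4$ for $S=L_2(32)$, where $m_4$ is not needed. The groups in question are listed below, with the triples $m_3m_4m_5$.
\begin{center}{\small
\begin{tabular}{|c|l|}\hline
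$\omega$&\\\hline
$\le6$&$L_2(8)$: 100;\ \ $L_3(4),C_3(2)$: 110;\ \ $L_5(2)$: 111;\ \ $L_6(2)$: 211\\
7, 11&$L_7(2)$, $L_{11}(2)$ respectively\\
8&$L_2(16)$: 010;\ \ $C_2(4)$: 020;\ \ ${}^2D_4(2)$: 110;\ \ $L_4(4),C_4(2)$: 120;\\
&$D_5(2)$: 121;\ \ $L_8(2)$: 221\\
9&$L_3(8)$: 200;\ \ $L_9(2)$: 321\\
10&$L_2(32)$: 001;\ \ $U_6(2)$: 110;\ \ $L_5(4),C_5(2)$: 121;\\
&$D_6(2)$: 221;\ \ $L_{10}(2)$: 322\\
12&$U_3(4)$: 020;\ \ $U_4(4)$: 030;\ \ $L_2(64)$: 110;\ \ $G_2(4),L_3(16)$: 120;\\
&$C_3(4)$: 130;\ \ ${}^2D_6(2)$: 131;\ \ $D_4(4)$: 140;\ \ $C_2(8)$: 210;\ \ $F_4(2)$: 220;\\
&$L_6(4),C_6(2),D_7(2)$: 231;\ \ $L_4(8)$: 310;\ \ $E_6(2)$: 321;\ \ $L_{12}(2)$: 432\\\hline
\end{tabular}}
\end{center}
The numbers $m_8$ and $m_7$ single out $L_3(16)$ and $D_7(2)$. Again only the pairs \eqref{pairs} remain, and we exclude them.

If $S=L_2(x^3)$ and $L=G_2(x)$, then $(x^3+1)/(2,x-1)$ divides $x^2-x+1$ by Lemma~\ref{facts}(a), which is false. If $S=L_2(x^2)$ and $L=C_2(x)$, then $x^3\in D(L)\setminus D(\Aut S)$.

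Let $n\ge3$. If $L=L_n(x^2)$, then a prime from $R_{n-1}(x^2)$ is adjacent to $p$ in $S$ but not in $L$. If $S=L_n(x^2)$ and $(n,x)\ne(3,2)$, then by Lemma~\ref{facts}(a) the number $(x^{2n}-1)/\bigl((x^2-1)(n,x^2-1)\bigr)$ divides $x^n+1$. So $x^n-1\le n(x^2-1)$, which is false. If $S=L_3(4)$ and $L=C_3(2)$, then $15\in D(G)$, so $G\ge PGL_3(4)$. But $21\notin D(L)$.
\end{proof}

\section{Outer automorphisms}\label{out}

\begin{prop}\label{noout}
The group $G$ coincides with $S$.
\end{prop}

\begin{proof}
The group ${}^2F_4(2)$ has an element of order $20$, while $20\notin D({}^2F_4(2)')$. So we may assume that $S$ is not the Tits group.

If $d>1$, take $s_i$ from Table~1. The centralizer in $G\cap\widehat S$ of an element of order $s_i$ is abelian of order $|T_i|\,|G\cap\widehat S:S|$. By Lemma~\ref{facts}(a), $G\cap\widehat S=S$. Thus $G/S$ embeds in $\Aut S/\widehat S$.

Suppose that $gS\in G/S$ has prime order $t$. Replacing $g$ by a power and $G$ by a conjugate, we may assume that $g\in\sigma\widehat S$, where $\sigma$ is a standard field, graph-field or graph automorphism of order $t$. Let $Y\le C_S(\sigma)$ be an abelian subgroup with $C_{\widehat S}(Y)S=\widehat S$. For example, this holds if $Y$ lies in a maximal torus. Then $gS$ contains an element $g'=\sigma c$ with $c\in C_{\widehat S}(Y)$. Once $Y$ is chosen, $B$ denotes a maximal abelian subgroup of $G$ containing $Y$ and $g'$. So $|B|\in M(L)$. In particular, every prime $r\ne t$ dividing $|C_S(\sigma)|$, other than $p$, is adjacent to $t$ in $GK(L)$.

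\textbf{Step 1.} {\em Automorphisms that create a new edge.}
In the following cases $t=2$, and $|C_S(\sigma)|$ is divisible by an odd prime non-adjacent to $2$ in $GK(L)$.
\begin{itemize}
\item $S$ is $C_2(2^f)$, $F_4(2^f)$ or $G_2(3^f)$, and $C_S(\sigma)$ is a Suzuki or Ree group. The prime is $s_4$, $s_{12}$ or $s_6$ respectively.
\item $S=E_6^\eps(q)$ and $C_S(\sigma)=F_4(q)$. The prime is $s_{12}$.
\item $p=2$, $S=D_n^\eps(q)$ and $C_S(\sigma)=Sp_{2n-2}(q)$. The prime is $s_{2n-2}$, or $7$ if $(n,q)=(4,2)$.
\item $p=2$, $S=L_n^\eps(q)\ne L_6(2),L_7(2)$, and $C_S(\sigma)=Sp_{2m}(q)$, where $m=[n/2]$. Take any prime from $R_{\nu_\eps(2m)}(q)$.
\end{itemize}
For a graph automorphism of $L_6(2)$ or $L_7(2)$, take $Y$ of order $7$ in $Sp_6(2)$. Then $|B|=14$. This number is not in $M(L)$, since an element of order $7$ in $L$ has centralizer $7^2$, $GL_2(8)$, $7\times L_3(2)$ or $7\times L_4(2)$.

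If $\sigma$ is a triality of $D_4(q)$, then $C_S(\sigma)=G_2(q)$. So $3$ is adjacent to both $s_3$ and $s_6$, although $|T_3|$ and $|T_6|$ are coprime. For $q=2$ we get the false edge between $3$ and $7$.

\textbf{Step 2.} {\em The other field and graph-field automorphisms.}
If $G/S$ contains such an element of order $p$, we choose $t=p$. Put $q_0=q^{1/t}$. The automorphism $\sigma$ is induced by a Steinberg endomorphism with $\sigma^t=F$. By the Lang--Steinberg theorem, $C_S(g')$ embeds in $X=\bG^\sigma$, and so does $B\cap S$.

Choose an index $i$ as follows.
\begin{itemize}
\item If $t$ is odd and $S$ is not $L_3^\eps(q)$, $G_2(q)$, ${}^3D_4(q)$, or a Suzuki or Ree group, let $i$ be the greatest index that is a power of $2$.
\item If $t=2$ and $S$ is $L_n(q)$, $B_n(q)$, $C_n(q)$ or $D_n(q)$ with $n\ge3$, let $i$ be the odd one of $n-1$ and $n$.
\item If $t=2$, let $i=3$ for $F_4(q)$, and $i=9$ for $E_6(q)$, $E_7(q)$, $E_8(q)$.
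\item If $t\ne3$, let $i=3$ for $G_2(q)$ and ${}^3D_4(q)$.
\end{itemize}
Assume that $(q,i)\ne(4,3)$. Take $r_1\in R_i(q_0)$ and $r_2\in R_{it}(q_0)$, primitive with respect to $p$ whenever possible. Since $t\nmid i$, both primes lie in $R_i(q)$. Put $(r,r')=(r_1,r_2)$ if $r_1$ divides $|X|$. Otherwise $\sigma$ is graph-field and $r_2$ divides $|X|$, and we put $(r,r')=(r_2,r_1)$. In both cases $r'\ge5$ and $r'>f$, so $r'\nmid|G/S|$.

Moreover, $rr'\notin D(X)$. Indeed, either $r'\nmid|X|$, or the two primes are non-adjacent by \cite[Propositions~2.4, 2.5, 2.7]{VV2}. Take $Y$ of order $r$. By Lemma~\ref{max}(c), $r'$ divides $|B|$. Hence $rr'$ divides $|B\cap S|$, a contradiction.

In the remaining cases we contradict Lemma~\ref{max}(a) by finding $B$ with $1<|B|_p<q$, or we find a new edge.

{\em Case $q=4$, $i=3$.} The field automorphisms of $L_3(4)$, $L_4(4)$, $D_4(4)$, and the graph-field automorphism of $D_4(4)$, centralize an element of order $7$. The graph-field automorphism of $L_3(4)$ centralizes an element of order $3$. These primes are non-adjacent to $2$.

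For the graph-field automorphism of $L_4(4)$ we now have $|G/S|=2$, and $Y$ of order $5$ gives $|B|=10$. For $C_3(4)$, $G_2(4)$, ${}^3D_4(4)$, $C_4(4)$, $F_4(4)$, take $Y$ of order $7$, $7$, $13$, $17$, $17$ respectively. Then $C_X(Y)=Y$ and $|B|_2=2$. Here we use that an outer automorphism of $F_4(4)$ of order $4$ modulo $S$ has its centralizer in ${}^2F_4(2)$, whose order is prime to $17$.

{\em Case $S=C_2(q)$, $t=2$.} If $p=2$, let $Y$ be a torus of order $(q_0+1)^2$ in $X$. Then $C_X(Y)=Y$ and $2\le|B|_2\le2f$, which suffices for $q>4$. For $q=4$ we have $|B|_2=2$, since $3\nmid|{}^2B_2(2)|$.

If $p$ is odd, then $p\nmid|G/S|$ by the choice of $t$. In $X=SO_5(q_0)\le S$, let $Y$ be the product of $SO_2^-(q_0)$ and a Sylow $p$-subgroup of $SO_3(q_0)$. The torus $SO_2(q)$ centralizes $Y$ and covers $\widehat S/S$, so we may take $c$ in this torus. Then $|B|_p=q_0$.

{\em Case $t$ odd, $S=L_3^\eps(q)$ or a Suzuki or Ree group; or $t=3$, $S=G_2(q)$.} If $t=p$, let $Y$ have prime order from $R_h(q_0)$. Then $C_X(Y)$ is a $p'$-group, so $p\le|B|_p\le f<q$.

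If $t\ne p$, then $p\nmid|G/S|$. For $L_3^\eps(q)$, ${}^2B_2(q)$, ${}^2G_2(q)$, let $Y$ be generated by a central element of order $p$ in a Sylow $p$-subgroup of $C_S(\sigma)$. In the first case it is a transvection, and its centralizer covers $\widehat S/S$. For $G_2(q)$ and ${}^2F_4(q)$, take $y\in X$ of order $3$ with $C_X(y)\simeq SL_3^\pm(q_0)$, and let $Y$ be generated by $y$ and an element of order $p$ in $C_X(y)$. In each case a Sylow $p$-subgroup of $B$ embeds in a group of order $q_0^2$ or in a nonabelian group of order $q_0^3$. So $1<|B|_p<q$.

\textbf{Step 3.} {\em The remaining graph automorphisms.}
By Steps 1 and 2, either $S={}^3D_4(q)$ and $G/S$ is a $3$-group, or $p$ is odd, $S$ is $L_n^\eps(q)$ or $D_n^\eps(q)$, and $G/S$ is a $2$-group. In the latter case $|G/S|=2$ if $\eps=+$, and $|G/S|$ divides $2f$ if $\eps=-$.

Let $S={}^3D_4(q)$ and $C_S(\sigma)=G_2(q)$. If $q>2$, take $Y$ of order $s_6$. Then $|B|\le3f\Phi_6(q)<\Phi_6(q)^2$. On the other hand, the centralizer in $L$ of an element of order $s_6$ is a torus of order $\Phi_6(q)^2$ or a Levi subgroup of type ${}^2A_2$ with centre of order $\Phi_6(q)$ \cite{DMi}. The derived subgroup of the corresponding algebraic Levi subgroup is $SL_3$. So, as in $GU_3(q)$, the maximal abelian subgroups of the finite Levi subgroup have index $q^2$, $q(q+1)$, $(q+1)^2$, $q^2-1$ or $\Phi_6(q)$ over the centre. All these orders exceed $|B|$. If $q=2$, then $48\in D(3\times G_2(2))\setminus D(L)$.

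For the other groups we use the following observation. Let $Y\le C_S(\sigma)$ be a Sylow subgroup of $S$ whose centralizer in $\widehat S$ is a maximal torus, and put $T=C_S(Y)$. Then $|T|$ is the only member of $M(L)$ divisible by $|Y|$, and $g'$ acts on $T$ as $\sigma$ does. Since $|B|=|T|$ and $B\cap S\le C_T(\sigma)$, and since $T\langle g'\rangle$ cannot be abelian,
\begin{equation}\label{comm}
|[T,\sigma]|>1,\quad\text{and}\quad|[T,\sigma]|\ \text{ divides }\ |B:B\cap S|,\ \text{ a power of }2.
\end{equation}

{\em Case $S=D_n^\eps(q)$.} Decompose the natural module as $W_1\perp W_2$, where $W_2$ is a plane of type $\eta$, and let $\sigma$ be a reflection in a vector of $W_2$. If $\eta=-\eps$, a Sylow $s_{2n-2}$-subgroup $Y$ of $\Omega(W_1)$ satisfies the above assumptions. If $\eta=\eps$, a Sylow $s_{n-1}$-subgroup does. The spinor norm is surjective on every maximal torus of $SO(W_1)$. Hence $[T,\sigma]$ is the group of squares in $SO(W_2)$, of order $(q-\eta)/2$. This number is odd for one choice of $\eta$, contrary to \eqref{comm}.

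{\em Case $S=L_n^\eps(q)$, $n\ge5$.} Put $m=[n/2]$. Let $\sigma$ centralize $PSp_{2m}(q)$ or $\Omega_{2m+1}(q)$, and let $Y$ be a Sylow $s_{\nu_\eps(2m)}$-subgroup of that group. The torus $T$ is a section of a cyclic subgroup of order $q^{2m}-1$ in $GL_{2m}^\eps(q)$, on which $\sigma$ acts by $x\mapsto x^{-(\eps q)^m}$. If $m\ge3$, the odd prime $s_{\nu_\eps(m)}$ divides $|[T,\sigma]|$. If $n=5$, then $|[T,\sigma]|_2=(q^2-1)_2>(2f)_2$. Both contradict \eqref{comm}.

{\em Case $S=L_4^\eps(q)\simeq P\Omega_6^\eps(q)$.} The orthogonal argument with $\eta=-\eps$ shows that $(q+\eps)/2$ is a nontrivial divisor of $|B:B\cap S|$. This leaves $L_4(3)$, $U_4(5)$, and $U_4(9)$ with $|B:B\cap S|=4$. In the last case $B\cap S$ embeds in a group of type $A_3$ or ${}^2A_3$ over the field of order $3$, whose order is prime to $s_4=41$. This is impossible.

Let $S$ be $L_4(3)$ or $U_4(5)$, so that $S=PSO_6^\eps(q)$. A Sylow $2$-subgroup of the centralizer of a nontrivial unipotent element is trivial, or is dihedral or quaternion of order $8$. So $8p\notin D(L)$.

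Write the natural module as $(U\otimes U')\perp W_2$, where $U$, $U'$ and $W_2$ are planes. The coset $gS$ consists of improper similarities, and is determined by the square class of their multipliers. Take an improper similarity $\beta$ of $W_2$ with a multiplier from this class. Take a maximal torus $R$ of $GL(U')$ of order $8$ if $q=3$, and of order $16$ if $q=5$. Consider the pairs $(1\otimes a,b)$, where $a\in R$, $b\in\langle\beta\rangle\mathbb F_q^*$, and $\det a$ is the multiplier of $b$. Modulo scalars they form an abelian subgroup of $G$ of order $2|R|/(q-1)=8$. It centralizes $SL(U)$, so $8p\in D(G)$, a contradiction.

{\em Case $S=L_3^\eps(q)$.} As $d$ is odd, we may assume that $G$ contains the inverse-transpose automorphism $\sigma$, with $C_S(\sigma)=SO_3(q)$. Let $Y$ have order $p$, and let $g'=\sigma$. Then $B\cap S$ is a $p$-group. The only member of $M(L)$ divisible by $2p$ is $q(q-\eps)/d$, so $(q-\eps)/d=|B:B\cap S|$ is a nontrivial power of $2$. If $4$ divides $|G/S|$, then $\eps=-$, $f$ is even, and $(q+1)_2=2$. So in every case $(q-\eps)/d=2$, and $4p\notin D(L)$.

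However, let $x=\operatorname{diag}\left(\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right),1\right)\in S$. Then $\sigma x$ has order $4$ and centralizes the upper left block $SL_2^\eps(q)$. Thus $4p\in D(G)$, the final contradiction.
\end{proof}

\begin{proof}[Proof of the Theorem]
If $L$ has prime order $p$, then $G$ is a $p$-group without abelian subgroups of order $p^2$, so $G\simeq L$. By Propositions \ref{known} and \ref{altsym}, we may assume that $L$ is a group of Lie type other than $L_2(q)$. By Propositions \ref{almost}, \ref{socle} and \ref{noout}, either $G\simeq L$ or $\{G,L\}=\{B_n(q),C_n(q)\}$.

The centralizer of an element of order $s_{2n-2}$ is $(\mathbb Z_{q^{n-1}+1}\times SL_2(q))/\{\pm1\}$ in $C_n(q)$. In $B_n(q)$ it is the kernel of the spinor norm on $\mathbb Z_{q^{n-1}+1}\times SO_3(q)$. So the only member of $M$ divisible by $p\,s_{2n-2}$ is $q(q^{n-1}+1)$ for $C_n(q)$, and $q(q^{n-1}+1)/2$ for $B_n(q)$. Hence $G\simeq L$.
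\end{proof}

\begin{thebibliography}{99}\small

\bibitem{CE} M.~Cabanes, M.~Enguehard, {\em Representation Theory of Finite Reductive Groups}, Cambridge Univ. Press, 2004.

\bibitem{Chen} G.~Chen, A characterization of alternating groups by the set of orders of maximal abelian subgroups, {\em Siberian Math. J.} 47:3 (2006).

\bibitem{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker, R.~A.~Wilson, {\em Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem{DMi} D.~I.~Deriziotis, G.~O.~Michler, Character table and blocks of finite simple triality groups ${}^3D_4(q)$, {\em Trans. Amer. Math. Soc.} 303 (1987), 39--70.

\bibitem{DM} F.~Digne, J.~Michel, Groupes r\'eductifs non connexes, {\em Ann. Sci. \'Ecole Norm. Sup.} 27 (1994), 345--406.

\bibitem{GLS} D.~Gorenstein, R.~Lyons, R.~Solomon, {\em The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

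\bibitem{HCG} Zh.~Han, G.~Chen, X.~Guo, A characterization theorem for sporadic simple groups, {\em Siberian Math. J.} 49:6 (2008), 1138--1146.

\bibitem{Kh} B.~Khosravi, A characterization of the automorphism groups of sporadic groups by the set of orders of maximal abelian subgroups, {\em Kumamoto J. Math.} 22 (2009), 17--34.

\bibitem{KLST} W.~Kimmerle, R.~Lyons, R.~Sandling, D.~N.~Teague, Composition factors from the group ring and Artin's theorem on orders of simple groups, {\em Proc. London Math. Soc.} 60 (1990), 89--122.

\bibitem{K} A.~S.~Kondrat'ev, Prime graph components of finite simple groups, {\em Mat. Sb.} 180:6 (1989), 787--797.

\bibitem{LC} L.~Li, G.~Chen, A new characterization of the simple group $A_1(p^n)$, {\em Siberian Math. J.} 53:2 (2012).

\bibitem{MT} G.~Malle, D.~Testerman, {\em Linear Algebraic Groups and Finite Groups of Lie Type}, Cambridge Univ. Press, 2011.

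\bibitem{MK1} Z.~Momen, B.~Khosravi, Groups with the same orders of maximal abelian subgroups as $A_2(q)$, {\em Monatsh. Math.} 174 (2014).

\bibitem{MK2} Z.~Momen, B.~Khosravi, On recognizability of $PSU_3(q)$ by the orders of maximal abelian subgroups, {\em Sibirsk. Mat. Zh.} 60:1 (2019), 162--182.

\bibitem{SW} R.~Solomon, A.~Woldar, Simple groups are characterized by their non-commuting graphs, {\em J. Group Theory} 16 (2013), 793--824.

\bibitem{V} A.~V.~Vasil'ev, On connection between the structure of a finite group and the properties of its prime graph, {\em Siberian Math. J.} 46:3 (2005), 396--404.

\bibitem{VG} A.~V.~Vasil'ev, I.~B.~Gorshkov, On recognition of finite simple groups with connected prime graph, {\em Siberian Math. J.} 50:2 (2009), 233--238.

\bibitem{VV1} A.~V.~Vasil'ev, E.~P.~Vdovin, An adjacency criterion for the prime graph of a finite simple group, {\em Algebra and Logic} 44:6 (2005), 381--406; revised version: arXiv:math/0506294.

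\bibitem{VV2} A.~V.~Vasil'ev, E.~P.~Vdovin, Cocliques of maximal size in the prime graph of a finite simple group, {\em Algebra and Logic} 50:4 (2011), 291--322.

\bibitem{Vd} E.~P.~Vdovin, Maximal orders of abelian subgroups in finite simple groups, {\em Algebra and Logic} 38:2 (1999), 67--83.

\bibitem{W} J.~S.~Williams, Prime graph components of finite groups, {\em J. Algebra} 69 (1981), 487--513.

\bibitem{Zav} A.~V.~Zavarnitsine, Finite simple groups with narrow prime spectrum, {\em Sib. Electron. Math. Rep.} 6 (2009), 1--12; arXiv:0810.0568.

\end{thebibliography}
\end{document}
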